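\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk} \em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rp}{{\R_0^+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scv}{\mathscr{V}}
\newcommand{\vmin}{\scv_\mathrm{min}}
\newcommand{\vunif}{\scv_\mathrm{unif}}
\newcommand{\vfix}{\scv_\mathrm{fix}}
\newcommand{\vhit}{\scv_\mathrm{hit}}
\newcommand{\go}{\mathcal{G}}
\newcommand{\av}{\mathcal{A}}
\newcommand{\oF}{\overline{F}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tih}{\widetilde{h}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
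\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\article}[3]{\textsc{#1}, {\itshape #2}, #3.}

\begin{document}

\title{\textbf{Global-local mixing for 1D maps with arbitrary indifferent
fixed points}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider piecewise expanding maps of the interval with finitely many
indifferent fixed points, satisfying Adler's condition and having finitely many
branch images. We prove that every conservative ergodic map of this kind is
fully global-local mixing. Earlier theorems required the map to be tangent to
the identity like a power. Here the order of tangency is arbitrary, it need not
be regularly varying, and it may change from one fixed point to another. We also
determine all the bounded functions whose correlations with integrable functions
converge. For power-law tangencies they are exactly the global observables,
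while for flat tangencies there can be more. On the half-line the answer is
different: the uniformly global observables of Canestrari and Lenci are the only
functions that mix, to a given value, for all the Lebesgue-preserving maps in
their class. The main tool is an $L^1$ estimate of slow variation in time for
the iterates of the transfer operator, which replaces the strong renewal theorem.

\bigskip\noindent
\textbf{Mathematics Subject Classification (2020):} 37A40, 37A25, 37E05, 37C30,
40E05.

\bigskip\noindent
\textbf{Keywords:} infinite ergodic theory, global-local mixing, intermittent
maps, AFN maps, transfer operators, Tauberian theorems.
\end{abstract}

\section{Introduction}
\label{sec-intro}

\emph{Global-local mixing}, introduced by Lenci \cite{l}, describes how a
dynamical system with an infinite measure decorrelates a function spread over
the whole space from one that lives essentially in a finite part of it.

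Let $T$ be a non-singular map of an infinite, $\sigma$-finite measure space
$(\mathcal M,\mu)$, and write $\mu(g):=\int g\,d\mu$. The \emph{local
observables} are the elements of $L^1(\mu)$. To define the global ones, fix an
\emph{exhaustive family} $\scv$, that is, a family of finite-measure sets which
includes a sequence increasing to $\mathcal M$. A function $F\in L^\infty(\mu)$
is a \emph{global observable}, with \emph{infinite-volume average}
$\overline\mu(F)$, if
\begin{equation}
  \lim_{r\to\infty}\ \sup_{V\in\scv,\ \mu(V)\ge r}
  \left|\frac1{\mu(V)}\int_V F\,d\mu-\overline\mu(F)\right|=0 .
\end{equation}
These functions form a space $\go_\scv(\mu)$. Let us say that an arbitrary
$F\in L^\infty$ \emph{mixes to} $\oF\in\R$ if
\begin{equation} \label{mix}
  \lim_{n\to\infty}\mu((F\circ T^n)g)=\oF\,\mu(g)
\end{equation}
for all $g\in L^1(\mu)$. This property does not change when $\mu$ is replaced by
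an equivalent measure. The map is \emph{fully global-local mixing}, for $\mu$ and
$\scv$, if every $F\in\go_\scv(\mu)$ mixes to $\overline\mu(F)$.

The standard examples are expanding maps of $(0,1]$ or $\rp=[0,\infty)$ with an
indifferent fixed point at $0$ or at $\infty$, respectively. Two exhaustive
families have been used for them. One is $\vmin$, made up of the intervals
$[a,1]$, respectively $[0,a]$. The other is $\vunif$, made up of all compact
intervals. The latter defines a strictly smaller class of observables, called
\emph{uniformly global}.

Bonanno, Giulietti and Lenci \cite{bgl} and Bonanno and Lenci \cite{bl} obtained
results for $\vmin$, for maps whose transfer operator preserves a cone of
monotonic functions. Canestrari and Lenci \cite{cl} dispensed with monotonicity
by restricting to uniformly global observables. On the interval they treat exact
maps with finitely many full $C^2$ branches and $T'(x)=1+\chi x^p+o(x^p)$, with a
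further restriction on the observables when $p=1$. They have a companion theorem
on the half-line.

The strongest result we know of is due to Coates and Melbourne \cite{cm}. It
gives full global-local mixing for maps which may be non-Markov and have several
indifferent fixed points. It requires the return times associated with these
points to have tails asymptotic to multiples of one power $n^{-\alpha}$,
$0<\alpha\le1$, and it takes as an input the strong renewal theorem (Krickeberg
mixing) of \cite{g,mt}. So it does not apply to maps which near $0$ look like
\begin{equation} \label{examples}
  x+x^3\log(1/x),\qquad x+x^3(2+\sin\log x),\qquad x+e^{-1/x}.
\end{equation}

In this paper we show that, on the interval, no assumption on the order of
tangency is needed, and we find the largest possible class of observables.
\begin{itemize}
\item Every conservative ergodic map in a class containing Zweim\"uller's AFN
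  maps with indifferent fixed points is fully global-local mixing (Theorem
  \ref{thm-main}).
\item For all these maps, a bounded function mixes if and only if an explicit
  sequence of averages converges (Theorem \ref{thm-crit}).
\item For tangencies of power type, the functions that mix are exactly the
  global observables. For flat tangencies this can fail (Theorem
  \ref{thm-conv}).
\item The half-line theorem of \cite{cl} cannot be extended to $\vmin$, nor to
  any observable that is not uniformly global (Theorem \ref{thm-half}).
\end{itemize}
We deal only with one-dimensional maps, whereas \cite{cm} also covers a
higher-dimensional example and parabolic rational maps.

The proof does not use the asymptotics of the renewal sequence. Its core is the
inequality
\begin{equation} \label{slow}
  \|P^{n+j}g-P^ng\|_1\le C\,\|g\|_{BV}\sqrt{j/n}\qquad(n,j\ge1)
\end{equation}
for the transfer operator $P$, which reduces (\ref{mix}) to a statement on Abel
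means. We obtain (\ref{slow}) from a pointwise bound on the resolvent of $P$,
Parseval's identity, and the fact that the left-hand side decreases with $n$.
The resolvent is factorized as in operator renewal theory \cite{s,mt}. Passing
from resolvent bounds to the decay of differences is the theme of the
quantitative Katznelson-Tzafriri theorems \cite{se,bs}, and Plancherel's theorem
serves a similar purpose in \cite{bt}.

\medskip

The paper is organized as follows. Section \ref{sec-setup} describes the maps
and states the results, first for the interval and then for the half-line.
Section \ref{sec-proofs} contains the proofs.

\section{Setup}
\label{sec-setup}

We denote the Lebesgue measure by $m$. The norm $\|\cdot\|_1$ always refers to
$m$.

\subsection{Maps of the unit interval}

Let $\mathscr Z$ be a finite or countable family of disjoint open subintervals
of $[0,1]$, whose union has full measure. Let $T:[0,1]\to[0,1]$ be strictly
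monotonic and twice differentiable on each $Z\in\mathscr Z$. Our assumptions are:
\begin{itemize}
\item[(H1)] There is $A>0$ such that $|T''|\le A\,(T')^2$ (Adler's condition).
\item[(H2)] The family $\{TZ\}_{Z\in\mathscr Z}$ is finite.
\item[(H3)] There are $d\ge1$ distinct intervals $Z_1,\dots,Z_d\in\mathscr Z$,
  and an endpoint $\omega_i$ of each $Z_i$, such that $T(x)\to\omega_i$ and
  $T'(x)\to1$ as $x\to\omega_i$ in $Z_i$. For every $\eps>0$, $\inf|T'|>1$
  outside $\bigcup_i Z_i\cap(\omega_i-\eps,\omega_i+\eps)$.
\item[(H4)] $T$ is conservative and ergodic w.r.t.\ $m$.
\end{itemize}
A two-sided indifferent fixed point counts as two of the $\omega_i$. Conditions
(H1)--(H3) are those defining AFN maps \cite{z1,z2}, except that we do not ask
$T'$ to be monotonic near $\omega_i$. The next fact is due to Thaler
\cite{t80,t83} and Zweim\"uller \cite{z1,z2} under that extra condition. We
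prove it along the way.

\begin{proposition} \label{prop-mu}
  Under {\rm(H1)--(H4)}, $T$ preserves a $\sigma$-finite measure $\mu$ equivalent
  to $m$, unique up to a factor, and $\mu(Z_i)=\infty$ for all $i$. Its density
  $h$ is bounded outside any neighborhood of $\{\omega_1,\dots,\omega_d\}$, and
  there are $c_i\in(0,\infty)$ such that
  \begin{equation} \label{dens}
    h(x)\sim c_i\,\frac{|x-\omega_i|}{|T(x)-x|},\qquad
    \text{as } x\to\omega_i \text{ in } Z_i .
  \end{equation}
\end{proposition}

Let $\vfix$ be the family of the sets $[0,1]\setminus\bigcup_iU_i$, where $U_i$
is any subinterval of $Z_i$ having $\omega_i$ as an endpoint. Thus
$F\in\go_{\vfix}(\mu)$ when the $\mu$-averages of $F$ have the same limit at all
the $\omega_i$. For $d=1$ and $\omega_1=0$, this is the space $\go_{\vmin}(\mu)$.

\begin{theorem} \label{thm-main}
  Every map satisfying {\rm(H1)--(H4)} is fully global-local mixing for $\mu$ and
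  $\vfix$.
\end{theorem}

\subsection{The observables that mix}

Let $\phi_i:TZ_i\to Z_i$ be the inverse of $T|_{Z_i}$. By (H3), $0<\phi_i'<1$ and
$TZ_i\supsetneq Z_i$. For $k\ge0$ set
\begin{equation}
  Z_{i,k}:=\phi_i^k(Z_i),\quad I_{i,k}:=Z_{i,k}\setminus Z_{i,k+1},\quad
  x_{i,k}:=m(Z_{i,k}),\quad \ell_{i,k}:=m(I_{i,k}).
\end{equation}
For $F\in L^\infty$ and $n\ge1$ define
\begin{equation} \label{def-av}
  \av_n(F):=\frac{\sum_{i}c_i\sum_{k<n}\int_{Z_{i,k}}F\circ T^k\,dm}
  {\sum_{i}c_i\sum_{k<n}x_{i,k}} .
\end{equation}
These averages involve only the indifferent branches and, when $d>1$, the ratios
of the $c_i$.

\begin{theorem} \label{thm-crit}
  Assume {\rm(H1)--(H4)}. For $F\in L^\infty$ and $\oF\in\R$, the following are
  equivalent:
  \begin{itemize}
  \item[(i)] $F$ mixes to $\oF$;
  \item[(ii)] $m((F\circ T^n)g)\to\oF\,m(g)$ for some $g\in L^1(m)$ with
    $m(g)\ne0$;
  \item[(iii)] $\av_n(F)\to\oF$.
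  \end{itemize}
\end{theorem}

The criterion becomes simpler when the fixed points can be compared. We call $T$
\emph{balanced} if $\ell_{i,n}/\sum_{j}\ell_{j,n}$ converges as $n\to\infty$, for
every $i$. This is automatic for $d=1$. Let $\vhit$ be the family of the sets
$V_n:=[0,1]\setminus\bigcup_iZ_{i,n}$. Such sets, defined by hitting times, are
the ones used in \cite{cm}. We have $\go_{\vfix}(\mu)\subseteq\go_{\vhit}(\mu)$,
with equality when $d=1$, because $\mu(I_{1,n})\to0$ by (\ref{dens2}) below.

\begin{theorem} \label{thm-conv}
  Let $T$ be balanced and satisfy {\rm(H1)--(H4)}. Set $y_n:=\sum_ic_ix_{i,n}$.
  \begin{itemize}
  \item[(a)] $T$ is fully global-local mixing for $\mu$ and $\vhit$.
  \item[(b)] If $y_n$ is regularly varying with index $-\alpha$, $0<\alpha\le1$,
    then $F\in L^\infty$ mixes to $\oF$ if and only if $F\in\go_{\vhit}(\mu)$
    and $\overline\mu(F)=\oF$.
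  \item[(c)] If $d=1$ and $y_n$ is slowly varying, then $F\in L^\infty$ mixes to
    $\oF$ if and only if $m(U)^{-1}\int_UF\,dm\to\oF$ as the interval
    $U\subset Z_1$, with endpoint $\omega_1$, shrinks to $\omega_1$.
  \end{itemize}
\end{theorem}

\begin{remark} \label{rk-power}
  If $|T(x)-x|\sim\kappa_i|x-\omega_i|^{1+p_i}$, with $\kappa_i>0$, then
  $x_{i,n}\sim(\kappa_ip_in)^{-1/p_i}$ and
  $\ell_{i,n}\sim\kappa_ix_{i,n}^{1+p_i}$. So $T$ is balanced and (b) applies with
  $\alpha=1/\max_ip_i$. When all the $p_i$ are equal, (a) recovers the results
  of \cite{cm} on AFN maps, and (b) provides their converse.
\end{remark}

\begin{remark}
  The converse does not hold for all maps. Let $d=1$ and $T(x)=x+e^{-1/x}$ near
  $\omega_1=0$. Then $x_{1,n}\sim1/\log n$ and $h(x)\sim c_1xe^{1/x}$. The
  function $F(x)=\cos(1/x)$ mixes to $0$ by (c), since $\int_0^xF\,dm=O(x^2)$.
  It is not a global observable, because its $\mu$-average over $[a,1]$ equals
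  $\frac12(\cos a^{-1}+\sin a^{-1})+o(1)$.
\end{remark}

Here is what these results give for the interval maps of \cite{cl}. Let
$\lambda_p$ be the measure with density $x^{-p}$.

\begin{corollary} \label{cor-cl}
  Let $T$ have finitely many full branches, each of them $C^2$ up to the
  boundary. Suppose that $T(0)=0$, $T'(0)=1$, and that all other one-sided
  derivatives exceed $1$ in modulus. Then $T$ is fully global-local mixing for
  $\mu$ and $\vmin$. If moreover $T(x)-x\sim\kappa x^{p+1}$, with $\kappa>0$ and
  $p\ge1$, then $F\in L^\infty$ mixes to $\oF$ if and only if
  \[
    \lim_{a\to0^+}\frac1{\lambda_p([a,1])}\int_a^1F\,d\lambda_p=\oF .
  \]
\end{corollary}

\proof Conditions (H1)--(H3) are clear, with $d=1$. The first-return map to
$[0,1]\setminus Z_1$ is full-branched and uniformly expanding. It satisfies
Adler's condition by Lemma \ref{lem-dist}(c), which does not use (H4). Hence it
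is ergodic and preserves a probability equivalent to $m$ \cite[Ch.~4]{a}. Almost
every orbit visits $[0,1]\setminus Z_1$, so (H4) holds and Theorem
\ref{thm-main} applies. In the power case, (\ref{dens}) shows that $\mu$ and
$\lambda_p$ define the same averages over $\vmin$. We conclude by Theorem
\ref{thm-conv}(b) and Remark \ref{rk-power}.
\qed

Compared with \cite[Thm.~2.11]{cl}, exactness and the expansion of $T'$ at $0$
are no longer assumed, all global observables are allowed, and $p=1$ is not an
exception. In particular, all the germs in (\ref{examples}) are covered.

\subsection{Maps of the half-line}

Let $\mathscr T$ be the class of the exact, $m$-preserving maps of $\rp$ with
finitely many monotonic branches, all surjective, whose inverse branches
$\phi_0,\dots,\phi_{N-1}$ are $C^2$ diffeomorphisms of $\rp$ onto their images
and satisfy:
\begin{itemize}
\item $\phi_0$ is the one with unbounded image, $0<\phi_0'<1$, and
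  $\phi_0'\to1$ and $\phi_0''/(1-\phi_0')\to0$ at $\infty$;
\item for $j\ge1$, $\sup|\phi_j'|<1$, and $\phi_j''/\phi_j'\to0$ at $\infty$.
\end{itemize}
These are the $m$-preserving maps that satisfy (A1)--(A5) of \cite{cl}. By
\cite[Thm.~2.8]{cl}, they are fully global-local mixing for $m$ and $\vunif$.%
\footnote{We quote that theorem only for maps preserving $m$. Its proof uses that
bounded integrable functions mix to $0$. This follows from exactness in our
case, but it fails if $T$ has an absolutely continuous invariant probability.}
In view of Theorem \ref{thm-main}, one might expect the same for $\vmin$. In fact
no observable can be added.

\begin{theorem} \label{thm-half}
  A function $F\in L^\infty(\rp)$ mixes to $\oF$ for every $T\in\mathscr T$ if and
  only if $F\in\go_{\vunif}(m)$ and $\overline m(F)=\oF$. In particular, some
  $T\in\mathscr T$ is not fully global-local mixing for $m$ and $\vmin$.
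\end{theorem}

The second assertion follows from the first by taking $F(x)=\cos\sqrt x$, which
has average $0$ for $\vmin$ and is not uniformly global \cite[\S1]{cl}.

\section{Proofs}
\label{sec-proofs}

In Sections \ref{subs-mu}--\ref{subs-conv}, $T$ satisfies (H1)--(H4). The letters
$C$ and $c$ stand for positive constants, depending only on $T$ unless the
context indicates otherwise.

\subsection{Proof of Proposition \ref{prop-mu}}
\label{subs-mu}

We begin with the properties of the indifferent branches.

\begin{lemma} \label{lem-dist}
  Fix $i$ and omit it from the notation.
  \begin{itemize}
  \item[(a)] $\ell_k$ is decreasing, $\ell_{k+1}/\ell_k\to1$, $x_k\to0$ and
    $\sum_kx_k=\infty$.
  \item[(b)] On $I_j$ we have
    $e^{-Ax_j}\le(\phi^k)'\,\ell_j/\ell_{j+k}\le e^{Ax_j}$, for all $k\ge0$.
  \item[(c)] On $TZ\setminus Z$ we have $|(\phi^k)''|\le C(\phi^k)'$, for all
    $k\ge1$.
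  \end{itemize}
\end{lemma}

\proof The first three claims of (a) hold because $\phi'<1$ and $\phi'\to1$ at
the fixed point $\omega$. By (H1), $|\phi''|\le A\phi'\le A$, so
$\ell_k\le Ax_k^2$. Hence $A\sum_{k\ge K}x_k\ge\sum_{k\ge K}\ell_k/x_K=1$ for every
$K$, and the series diverges.

As $\log\phi'$ is $A$-Lipschitz, the oscillation of $\log(\phi^k)'$ on $I_j$ is
at most $A\sum_{l<k}\ell_{j+l}\le Ax_j$. The mean of $(\phi^k)'$ on $I_j$ is
$\ell_{j+k}/\ell_j$, whence (b). Finally,
$|(\phi^k)''|/(\phi^k)'\le A\sum_{l<k}(\phi^l)'$. Since $\phi$ maps
$TZ\setminus Z$ onto $I_0$, (b) gives $(\phi^l)'\le e^A\ell_{l-1}/\ell_0$ there,
for $l\ge1$. This proves (c).
\qed

\paragraph{Jump transformation:} As in \cite{t80,z1}, let $\tau:=k+1$ on
$I_{i,k}$ and $\tau:=1$ outside $\bigcup_iZ_i$, and set $\tT:=T^\tau$. The
inverse branches of $\tT$ are those of $T$ other than the $\phi_i$, together with
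the maps $\phi_i^{k+1}:TZ_i\setminus Z_i\to I_{i,k}$. By Lemma \ref{lem-dist}(c),
$\tT$ is an \emph{AFU map}: it satisfies Adler's condition, has finitely many
branch images, and is uniformly expanding. So are its iterates.

\paragraph{Transfer operators:} Let $P$ and $\tP$ be the transfer operators of
$T$ and $\tT$ w.r.t.\ $m$. Set $Y:=\{\tau=1\}$, $P_1g:=P(1_Yg)$ and $P_0:=P-P_1$.
For $k\ge1$,
\begin{equation} \label{p0}
  P_0^kg=\sum_i1_{Z_i}\,(\phi_i^k)'\;g\circ\phi_i^k,\qquad
  P_1P_0^{k-1}g=\tP(1_{\{\tau=k\}}g).
\end{equation}
Define
\begin{equation}
  S(z):=\sum_{k\ge0}z^kP_0^k\quad(|z|<1),\qquad
  Q(z):=\sum_{k\ge1}z^kP_1P_0^{k-1}\quad(|z|\le1).
\end{equation}
Then $Q(z)g=\tP(z^\tau g)$, so the norm of $Q(z)$ on $L^1$ is at most $|z|$. From
$I-zP=(I-Q(z))(I-zP_0)$ we get
\begin{equation} \label{factor}
  (I-zP)^{-1}=S(z)\,(I-Q(z))^{-1}\qquad(|z|<1).
\end{equation}
We write $BV$ for the complex functions of bounded variation on $[0,1]$, modulo
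null sets, with norm $\|v\|=\|v\|_{BV}:=\sup|v|+\Var v$. The subspace of those
with $m(v)=0$ is $BV_0$.

\begin{lemma} \label{lem-ly}
  On $BV$, $\|P_1P_0^{k-1}\|\le C\,m(\tau=k)$. For $|z|\le1$, the operator
  $I-Q(z)$ is Fredholm of index $0$ on $BV$.
\end{lemma}

\proof Let $\varphi:J\to J'$ be a diffeomorphism between subintervals of $[0,1]$,
with $|\varphi''|\le A'|\varphi'|$. Then $\sup|\varphi'|\le e^{A'}m(J')/m(J)$. The
inequality $\Var(1_Jf)\le2\Var_Jf+2m(J)^{-1}\int_J|f|\,dm$ gives
\[
  \Var\big(1_J|\varphi'|\,v\circ\varphi\big)\le2\sup|\varphi'|\,\Var_{J'}v
  +2\Big(A'+\frac1{m(J)}\Big)\int_{J'}|v|\,dm .
\]
Summing over the inverse branches of $\tT$ with $\tau=k$ proves the first claim.

Now choose $n$ with $|(\tT^n)'|\ge4$. The operator $Q(z)^n$ is the transfer
operator of $\tT^n$ with a constant weight, of modulus at most $1$, on each
branch. Summing over these branches,
$\Var(Q(z)^nv)\le\frac12\Var v+C\|v\|_1$. Also, $Q(z)$ contracts $L^1$, and $BV$
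embeds compactly in $L^1$. By Hennion's theorem \cite{h}, these facts imply that
the essential spectral radius of $Q(z)$ on $BV$ is less than $1$.
\qed

We can now prove the proposition. Let $v\ge0$ be integrable with $\tP v=v$. The
function $H:=\sum_{k\ge0}P_0^kv$ is integrable on each $I_{i,j}$ and equals $v$
outside $\bigcup_iZ_i$. Also, $P_1H=v$ and $P_0H=H-v$, so $H$ is the density of a
$\sigma$-finite $T$-invariant measure. By (H4), a non-zero such measure is
equivalent to $m$ and unique up to a factor \cite[\S1.5]{a}. Since $v=P_1H$, the
map $\tT$ has at most one invariant probability density.

The range of $I-\tP$ on $BV$ lies in $BV_0$, so its kernel is non-trivial by
Lemma \ref{lem-ly}. The kernel is closed under taking real, imaginary, positive
and negative parts. It is therefore spanned by a probability density
$\tih\in BV$, and
\begin{equation} \label{iso}
  I-\tP \text{ is an isomorphism of } BV_0 .
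\end{equation}

Set $h:=\sum_{k\ge0}P_0^k\tih$, which is positive a.e. Then $\tih=P(1_Yh)$ is
positive exactly on $TY$, up to null sets, and $TY$ is a finite union of
intervals. If $TY$ missed some $Z_{i,k}$, then $h$ would vanish on $Z_{i,k}$ by
(\ref{p0}). Hence $TY\supset Z_{i,k}$ for large $k$. We now use the following
theorem of Zweim\"uller \cite{z1,z2}: the density of an ergodic absolutely
continuous invariant probability of an AFU map is essentially bounded away from
$0$ on the set where it is positive. It yields
\begin{equation}
  c_i:=\lim_{Z_i\ni x\to\omega_i}\tih(x)>0 .
\end{equation}
By (\ref{p0}) and Lemma \ref{lem-dist}(b), $h$ is bounded on each $I_{i,j}$, and
\begin{equation} \label{dens2}
  h=(c_i+o(1))\,x_{i,j}/\ell_{i,j}\quad\text{uniformly on } I_{i,j},
  \text{ as } j\to\infty .
\end{equation}
In particular $\mu(I_{i,j})\sim c_ix_{i,j}$, so $\mu(Z_i)=\infty$. On $I_{i,j}$ we
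have $x_{i,j+1}\le|x-\omega_i|\le x_{i,j}$ and
$\ell_{i,j}\le|T(x)-x|\le\ell_{i,j-1}$. So (\ref{dens}) follows from
(\ref{dens2}) and Lemma \ref{lem-dist}(a).
\qed

\subsection{Proof of Theorem \ref{thm-crit}}

Throughout this section $s:=|1-z|$, and
\begin{equation}
  \Psi(s):=\int\min\{1,s\tau\}\,dm .
\end{equation}
This function is increasing and at most $1$. As $s\to0$, $\Psi(s)\to0$ and
$\Psi(s)/s\to m(\tau)=\infty$. In the next lemma, monotonicity does the job that
is usually done by regular variation.

\begin{lemma} \label{lem-symbol}
  Let $f_1\ge f_2\ge\dots\ge0$ be summable, $|z|\le1$ and $0<s\le1$. Then, with an
  absolute constant $c>0$,
  \[
    \Big|\sum_{k\ge1}(1-z^k)f_k\Big|\ge c\sum_{k\ge1}\min\{1,ks\}f_k .
  \]
\end{lemma}

\proof Call $\Delta$ the sum on the left. Let $L:=\lfloor1/s\rfloor\ge1/(2s)$,
$\Sigma_1:=s\sum_{k\le L}kf_k$ and $\Sigma_2:=\sum_{k>L}f_k$. For $k\le L$,
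\[
  |1-z^k-k(1-z)|\le s\sum_{j<k}|1-z^j|\le k^2s^2/2\le ks/2 .
\]
Hence $|\Delta|\ge\Sigma_1/2-2\Sigma_2$, and $|1-z^k|\ge ks/2$ for $k\le L$. Since
$\re(1-w)\ge|1-w|^2/2$ for $|w|\le1$, all the terms of $\Delta$ have non-negative
real part, and
\[
  \re\Delta\ge f_{L+1}\sum_{k\le L}\frac{k^2s^2}8\ge\frac{f_{L+1}}{192\,s}.
\]
Summation by parts gives $|\sum_{k>L}z^kf_k|\le2f_{L+1}/s$. Therefore
$\re\Delta\ge\Sigma_2-2f_{L+1}/s\ge\Sigma_2-384\re\Delta$. So
$\Sigma_2\le385|\Delta|$ and $\Sigma_1\le2|\Delta|+4\Sigma_2$.
\qed

\begin{lemma} \label{lem-res}
  For $|z|<1$ and $g\in BV$, we have $(I-Q(z))^{-1}g=\beta\tih+w$, where
  $|\beta|\le C\|g\|/\Psi(s)$ and $\|w\|\le C\|g\|$.
\end{lemma}

\proof We first show that $I-Q(z)$ is invertible on $BV$ for $|z|\le1$, $z\ne1$.
By Lemma \ref{lem-ly} it suffices to check injectivity, which is clear for
$|z|<1$. Let $|z|=1$ and $Q(z)v=v\ne0$. Then $|v|\le\tP|v|$, and the two sides have
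the same integral. So we may assume that $v=u\tih$ with $|u|=1$. From
\[
  \int z^\tau u\;\overline{u\circ\tT}\;\tih\,dm=\int\overline u\;Q(z)v\,dm=1
\]
we get $z^\tau u=u\circ\tT$ a.e.\ on $\{\tih>0\}$. Thus $z^ku(\phi_1^kx)=u(x)$ for
a.e.\ $x\in TZ_1\setminus Z_1$ and all large $k$. But $u=v/\tih$ has a one-sided
limit at $\omega_1$, because $c_1>0$. So $z^k$ converges, and $z=1$.

By Lemma \ref{lem-ly}, $Q(z)$ is norm-continuous on the closed disc. So
$(I-Q(z))^{-1}$ is bounded outside any neighborhood of $1$, and it remains to
consider small $s$. Set $E:=\tP-Q(z)$. Again by Lemma \ref{lem-ly},
$\|E\|\le C\Psi(s)$. Write $(I-Q(z))^{-1}g=\beta\tih+w$ with $w\in BV_0$. Then
\begin{equation} \label{schur}
  (I-\tP)w+\beta E\tih+Ew=g .
\end{equation}
For small $s$, (\ref{iso}) gives
\begin{equation} \label{w-bound}
  \|w\|\le C\big(\|g\|+\Psi(s)|\beta|\big).
\end{equation}

Next, $m(E\tih)=\sum_k(1-z^k)\int_{\{\tau=k\}}\tih\,dm$. The last integral is
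asymptotic, as $k\to\infty$, to $f_k:=\sum_ic_i\ell_{i,k-1}$. This sequence is
decreasing and comparable to $m(\tau=k)$. Any fixed number of terms contributes
$O(s)=o(\Psi(s))$ to the sum. Hence $m(E\tih)=\sum_k(1-z^k)f_k+o(\Psi(s))$, and
Lemma \ref{lem-symbol} yields $|m(E\tih)|\ge c\Psi(s)$ for small $s$. Integrating
(\ref{schur}) and using (\ref{w-bound}),
\[
  c\Psi(s)|\beta|\le\|g\|+C\Psi(s)\|w\|\le C\|g\|+C\Psi(s)^2|\beta| .
\]
This gives the bound on $\beta$ for small $s$, and then (\ref{w-bound}) gives the
bound on $w$.
\qed

\begin{lemma} \label{lem-dom}
  Let $q_t:=\sum_{0\le k\le t}P_0^k1$. For $|z|<1$ and $v\in BV$,
  \[
    |S(z)v|\le3\|v\|\,q_{1/s}\ \text{ a.e.},\qquad
    m(q_{1/s})\le2\Psi(s)/s .
  \]
\end{lemma}

\proof Let $K:=\lfloor1/s\rfloor+1$, so that $1/s<K\le2/s$. Since
$m(P_0^k1)=m(\tau>k)$, we have $m(q_{1/s})=\int\min\{\tau,K\}\,dm\le2\Psi(s)/s$.

The terms of $S(z)v$ with $k<K$ contribute at most $\|v\|q_{1/s}$. The others
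vanish outside $\bigcup_iZ_i$. For $x\in Z_i$, set
$e_k:=(\phi_i^k)'(x)\,v(\phi_i^kx)$. The sequence $(\phi_i^k)'(x)$ decreases to $0$
and the sequence $\phi_i^kx$ is monotonic. Hence
\[
  \sum_{k\ge K}|e_k-e_{k+1}|\le\|v\|\,(\phi_i^K)'(x)\le\|v\|\,q_{1/s}(x)/K .
\]
Summation by parts gives
$|\sum_{k\ge K}z^ke_k|\le2\|v\|q_{1/s}(x)/(sK)\le2\|v\|q_{1/s}(x)$.
\qed

We come to the main estimate.

\begin{proposition} \label{prop-slow}
  Inequality (\ref{slow}) holds for all $g\in BV$.
\end{proposition}

\proof For a.e.\ $x$, the power series $G(z,x):=\sum_{n\ge0}z^nP^ng(x)$ converges
in the open unit disc. For $\sigma\in\{2,1,\frac12,\frac14,\dots\}$, let $R_\sigma$
be the set of the $z$ in this disc with $\sigma/2\le|1-z|\le\sigma$. By
(\ref{factor}) and Lemmas \ref{lem-res} and \ref{lem-dom},
\begin{equation} \label{dom}
  \sup_{z\in R_\sigma}|G(z,\cdot)|\le
  \rho_\sigma:=\frac{C\|g\|\,q_{2/\sigma}}{\Psi(\sigma/2)}\ \text{ a.e.},
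  \qquad m(\rho_\sigma)\le\frac{C\|g\|}\sigma .
\end{equation}
(By continuity in $z$, the supremum can be taken over a countable set.)

Fix $j\ge1$. Let $g_n:=P^ng-P^{n-j}g$, where the second term is omitted for $n<j$.
Then $\sum_nz^ng_n=(1-z^j)G(z,\cdot)$. On $R_\sigma$ we have
$|1-z^j|\le\min\{2,j\sigma\}$. For $\frac14\le r<1$ and $|\theta|\le\pi$ we have
$|1-re^{i\theta}|\ge|\theta|/\pi$, so $R_\sigma$ meets the circle $|z|=r$ in a set
of normalized length at most $\sigma$. Parseval's identity on this circle gives,
for a.e.\ $x$,
\[
  \Big(\sum_nr^{2n}|g_n(x)|^2\Big)^{1/2}\le
  \sum_\sigma\min\{2,j\sigma\}\,\sigma^{1/2}\rho_\sigma(x).
\]
Let $r\to1$ and integrate in $x$. By (\ref{dom}),
\begin{equation} \label{square}
  \Big\|\Big(\sum_n|g_n|^2\Big)^{1/2}\Big\|_1\le
  C\|g\|\sum_\sigma\min\{2,j\sigma\}\,\sigma^{-1/2}\le C\|g\|\sqrt j .
\end{equation}
For $k\ge j$ we have $g_{k+1}=Pg_k$, so $\|g_k\|_1$ is non-increasing. By the
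Cauchy-Schwarz inequality and (\ref{square}),
\[
  (n+1)\|g_{n+j}\|_1\le\Big\|\sum_{k=j}^{n+j}|g_k|\Big\|_1
  \le C\|g\|\sqrt{(n+1)j},
\]
which implies (\ref{slow}).
\qed

We also need a Tauberian lemma, which we prove by Karamata's classical method.

\begin{lemma} \label{lem-taub}
  Let $(y_k)_{k\ge0}$ be a positive, non-increasing sequence with
  $W_n:=\sum_{k<n}y_k\to\infty$, and let $|b_k|\le y_k$. Then $\sum_{k<n}b_k=o(W_n)$
  if and only if $\sum_kr^kb_k=o(\sum_kr^ky_k)$ as $r\to1^-$.
\end{lemma}

\proof The direct implication follows on dividing both series by $1-r$, which
replaces their coefficients with the partial sums.

For the converse, note that $\sum_ke^{-k/n}y_k\le W_n\sum_{l\ge0}e^{-l}\le2W_n$. So
the hypothesis gives $\sum_kb_ke^{-k/n}p(e^{-k/n})=o(W_n)$ for every polynomial
$p$. With $\chi(t):=t^{-1}1_{(1/e,1]}(t)$ in place of $p$, the same sum equals
$\sum_{k<n}b_k$. Given a small $\eps>0$, choose $p$ such that $|p-\chi|\le3$ on
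$[e^{-1-\eps},e^{-1}]$ and $|p-\chi|\le\eps$ on the rest of $[0,1]$. The two sums
then differ by at most $2\eps W_n+3(\eps n+1)y_n\le5\eps W_n+3y_0$.
\qed

We turn to Theorem \ref{thm-crit}. Since $\av_n(1)=1$, we may assume that $\oF=0$
and $|F|\le1$. Set
\[
  a_n:=m((F\circ T^n)g),\qquad
  b_k:=\sum_ic_i\int_{Z_{i,k}}F\circ T^k\,dm,\qquad y_k:=\sum_ic_ix_{i,k}.
\]
Let $g\in BV$ and $0<r<1$. By (\ref{factor}) and Lemma \ref{lem-res},
\[
  (1-r)\sum_nr^nP^ng=(1-r)\beta\,S(r)\tih+(1-r)S(r)w .
\]
By Lemma \ref{lem-dom}, the last term is $O(\Psi(1-r))$ in $L^1$. Integrating, we
find that $(1-r)\beta\,m(S(r)\tih)\to m(g)$ as $r\to1$. By (\ref{p0}) and the
definition of $c_i$, $m(F\,P_0^k\tih)=b_k+o(y_k)$ and $m(P_0^k\tih)=y_k+o(y_k)$. As
$\sum_ky_k=\infty$, we conclude that
\begin{equation} \label{abel}
  (1-r)\sum_nr^na_n=m(g)\,\frac{\sum_kr^kb_k}{\sum_kr^ky_k}+o(1),
  \qquad r\to1^-.
\end{equation}
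Both main terms are linear in $g$ and bounded by $\|g\|_1$, so (\ref{abel})
extends to all $g\in L^1$.

Clearly (i) implies (ii). If (ii) holds, the ratio in (\ref{abel}) tends to $0$,
and Lemma \ref{lem-taub} gives (iii).

Assume (iii) and take $g\in BV$. By Lemma \ref{lem-taub} and (\ref{abel}), the
Abel means of $(a_n)$ tend to $0$. So do its Ces\`aro means, by the same lemma
with a constant sequence in place of $(y_k)$. Fix $\delta>0$ and let
$j:=\lceil\delta n\rceil$. Then $j^{-1}\sum_{l<j}a_{n+l}\to0$, while
$|a_{n+l}-a_n|\le C\|g\|\sqrt\delta$ for $l<j$, by Proposition \ref{prop-slow}.
Since $\delta$ is arbitrary, $a_n\to0$. The density of $BV$ in $L^1$ gives (i).
\qed

\subsection{Proof of Theorem \ref{thm-main}}

Let $|F|\le1$. We first reduce the problem to one about sequences. As in
\cite{cm}, we replace $F$ with its means over the cells $I_{i,j}$. Set
\[
  F_{i,j}:=\frac1{\ell_{i,j}}\int_{I_{i,j}}F\,dm,\qquad
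  W_{i,n}:=\sum_{j<n}x_{i,j}.
\]
By (\ref{dens2}),
\begin{equation} \label{disc1}
  \int_{Z_i\setminus Z_{i,n}}F\,d\mu=c_i\sum_{j<n}F_{i,j}\,x_{i,j}+o(W_{i,n}).
\end{equation}
By Lemma \ref{lem-dist}(b),
\[
  \int_{Z_{i,k}}F\circ T^k\,dm=\int_{Z_i}F\,(\phi_i^k)'\,dm
  =\sum_{j\ge0}\ell_{i,j+k}\big(F_{i,j}+O(x_{i,j})\big).
\]
Summing over $k<n$ produces the weights $x_{i,j}-x_{i,j+n}$. They are positive and
at most $1$, and their sum over $j$ is $W_{i,n}\to\infty$. Since $x_{i,j}\to0$, the
error terms are negligible:
\begin{equation} \label{disc2}
  \sum_{k<n}\int_{Z_{i,k}}F\circ T^k\,dm
  =\sum_{j\ge0}F_{i,j}\,(x_{i,j}-x_{i,j+n})+o(W_{i,n}).
\end{equation}
The next lemma compares the right-hand sides of (\ref{disc1}) and (\ref{disc2}).

\begin{lemma} \label{lem-convex}
  Let $(y_j)_{j\ge0}$ be a positive convex sequence decreasing to $0$, with
  $W_n:=\sum_{j<n}y_j\to\infty$. Let $|\Phi_j|\le1$, and set
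  \begin{equation} \label{gb}
    \Gamma_n:=\sum_{j<n}\Phi_jy_j,\qquad B_n:=\sum_{j\ge0}\Phi_j(y_j-y_{j+n}).
  \end{equation}
  If $\Gamma_n=o(W_n)$, then $B_n=o(W_n)$.
\end{lemma}

\proof Fix $\delta\in(0,1)$. Given $n$, let $K:=\lceil\delta n\rceil$ and
$\eps_K:=\sup_{k\ge K}|\Gamma_k|/W_k$. Let $L$ be the least index $\ge K$ such that
$y_L<\delta^2W_K/K$. The weights $d_j:=y_j-y_{j+n}$ are non-increasing, by
convexity, and their sum is $W_n$. Note also that $W_k/k$ is non-increasing and at
least $y_k$. We split $B_n$ into three parts.

The first and the last are estimated directly:
\[
  \Big|\sum_{j<K}\Phi_jd_j\Big|\le|\Gamma_K|+Ky_n\le\Big(\eps_K+\frac Kn\Big)W_n,
  \qquad \sum_{j\ge L}d_j\le ny_L\le\delta W_n .
\]
For $K\le k<L$, write $\Phi_j=(\Gamma_{j+1}-\Gamma_j)/y_j$ and sum by parts. Since
$1/y_j$ is increasing,
\[
  \Big|\sum_{j=K}^k\Phi_j\Big|\le\frac{2\eps_KW_{k+1}}{y_k}
  \le\frac{2\eps_K}{\delta^2}\,(k+1).
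\]
If $L>K$, a second summation by parts gives
\[
  \Big|\sum_{j=K}^{L-1}\Phi_jd_j\Big|\le\frac{2\eps_K}{\delta^2}
  \Big(\sum_{k=0}^{L-2}(k+1)(d_k-d_{k+1})+Ld_{L-1}\Big)
  =\frac{2\eps_K}{\delta^2}\sum_{j<L}d_j\le\frac{2\eps_K}{\delta^2}\,W_n .
\]
As $\eps_K\to0$, we obtain $\limsup_n|B_n|/W_n\le2\delta$.
\qed

Now let $F\in\go_{\vfix}(\mu)$. We may assume that $\overline\mu(F)=0$ and
$|F|\le1$. Fix $i$, and consider the sets of $\vfix$ given by $U_i=Z_{i,n}$ and
$U_j=Z_j$ for $j\ne i$. They differ from $Z_i\setminus Z_{i,n}$ by a fixed set of
finite measure, so (\ref{disc1}) is $o(W_{i,n})$. The sequence $(x_{i,j})_j$ is
convex, because $(\ell_{i,j})_j$ is decreasing. By Lemma \ref{lem-convex},
(\ref{disc2}) is $o(W_{i,n})$ too. This holds for every $i$, so $\av_n(F)\to0$, and
$F$ mixes to $0$ by Theorem \ref{thm-crit}.
\qed

\subsection{Proof of Theorem \ref{thm-conv}}
\label{subs-conv}

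Again we may take $|F|\le1$ and $\oF=0$. Since $T$ is balanced, there are
$\theta_i\ge0$, with sum $1$, such that
$c_i\ell_{i,j}=(\theta_i+o(1))(y_j-y_{j+1})$. It follows that, as $j\to\infty$ and
uniformly in $n$,
\[
  c_ix_{i,j}=(\theta_i+o(1))\,y_j,\qquad
  c_i(x_{i,j}-x_{i,j+n})=(\theta_i+o(1))(y_j-y_{j+n}).
\]
Set $\Phi_j:=\sum_i\theta_iF_{i,j}$, and define $W_n$, $\Gamma_n$, $B_n$ as in Lemma
\ref{lem-convex}. By (\ref{disc1}) and (\ref{disc2}),
\begin{equation} \label{reduce}
  \frac1{\mu(V_n)}\int_{V_n}F\,d\mu=\frac{\Gamma_n}{W_n}+o(1),\qquad
  \av_n(F)=\frac{B_n}{W_n}+o(1).
\end{equation}
Assertion (a) follows from Lemma \ref{lem-convex} and Theorem \ref{thm-crit}.

For (b), it remains to show that $B_n=o(W_n)$ implies $\Gamma_n=o(W_n)$. We use
Karamata's theorem \cite[\S1.5]{bgt}: $ny_n/W_n\to1-\alpha$ whenever $y_n$ is
regularly varying with index $-\alpha\in[-1,0]$. If $\alpha=1$ we are done, since
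$|B_n-\Gamma_n|\le2ny_n$.

Let $0<\alpha<1$ and $\Phi^{(n)}(u):=\Phi_{\lfloor nu\rfloor}$, for $u>0$. For every
$t>0$,
\[
  \int_0^\infty\Phi^{(n)}(u)\,
  \frac{y_{\lfloor nu\rfloor}-y_{\lfloor nu\rfloor+\lfloor nt\rfloor}}{y_n}\,du
  =\frac{B_{\lfloor nt\rfloor}}{ny_n}\longrightarrow0 .
\]
The kernel on the left is non-negative and converges pointwise to
$u^{-\alpha}-(u+t)^{-\alpha}$. Its integral $W_{\lfloor nt\rfloor}/(ny_n)$ converges
to $t^{1-\alpha}/(1-\alpha)$, which is the integral of the limit. So the kernel
converges in $L^1$, by Scheff\'e's lemma. Hence every weak-$*$ limit point $\Phi$
of $(\Phi^{(n)})$ in $L^\infty(0,\infty)$ satisfies
$\int\Phi(u)(u^{-\alpha}-(u+t)^{-\alpha})\,du=0$ for all $t>0$. Differentiating in
$t$, and writing $(u+t)^{-1-\alpha}$ as a multiple of
$\int_0^\infty e^{-(u+t)w}w^\alpha\,dw$, we get
\[
  \int_0^\infty e^{-tw}\,w^\alpha\Big(\int_0^\infty e^{-uw}\Phi(u)\,du\Big)dw=0
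  \qquad(t>0).
\]
The double integral converges absolutely because $\alpha>0$. The injectivity of
the Laplace transform, used twice, gives $\Phi=0$. Thus $\Phi^{(n)}\to0$
weakly-$*$. Scheff\'e's lemma also shows that
$y_{\lfloor nu\rfloor}/y_n\to u^{-\alpha}$ in $L^1(0,1)$. Therefore
\[
  \frac{\Gamma_n}{ny_n}=\int_0^1\Phi^{(n)}(u)\,\frac{y_{\lfloor nu\rfloor}}{y_n}\,du
  \longrightarrow0,
\]
which proves (b).

For (c), we have $W_n\sim ny_n$ and $W_{2n}\sim2W_n$. Hence
\begin{gather*}
  \sum_{j<n}(y_j-y_{j+n})=2W_n-W_{2n}=o(W_n),\\
  \sum_{j\ge n}\big[n(y_j-y_{j+1})-(y_j-y_{j+n})\big]=ny_n-(W_{2n}-W_n)=o(W_n).
\end{gather*}
The terms of the second sum are non-negative, by convexity. It follows that
$B_n=n\sum_{j\ge n}\Phi_j(y_j-y_{j+1})+o(W_n)$, that is,
\[
  \av_n(F)=\frac1{x_{1,n}}\int_{Z_{1,n}}F\,dm+o(1).
\]
Since $x_{1,n+1}/x_{1,n}\to1$, Theorem \ref{thm-crit} gives (c).
\qed

\subsection{Proof of Theorem \ref{thm-half}}

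The ``if'' part is \cite[Thm.~2.8]{cl}. For the converse, we may assume that
$\oF=0$ and $|F|\le1$. Suppose that $F$ is not uniformly global with average $0$.
Then there are $\eta>0$ and arbitrarily long intervals $V$ with
$|\int_VF\,dm|\ge2\eta\,m(V)$. We shall construct a map which, at suitable time
scales, places most of its mass on such intervals.

\paragraph{Construction of the map:} For every $\delta>0$ there is a $C^1$
probability density $\psi>0$ on $\rp$ such that
\begin{equation} \label{psi}
  |\psi'|\le\delta\psi,\qquad \lim_{x\to\infty}\frac{\psi'(x)}{\psi(x)}=0,\qquad
  |m(F\psi)|\ge\eta .
\end{equation}
Indeed, convolve $1_V$ with the Cauchy kernel $\delta/(\pi(1+\delta^2x^2))$,
restrict to $\rp$ and normalize. The first two properties are inherited from the
kernel. The third holds when $V$ is long enough, because
$\|\psi-1_V/m(V)\|_1\to0$ as $m(V)\to\infty$. Note that (\ref{psi}) implies
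$\psi\le\|\psi'\|_1\le\delta$.

Let $\eps_i:=1/(i+1)!$ for $i\ge1$, so that $\sum_i\eps_i<1$ and
$\sum_{j>i}\eps_j\le\eps_i/i$. Choose $\psi_1$ as in (\ref{psi}) with
$\delta=\delta_1:=1/2$, and set $D_1(x):=\eps_1\int_x^\infty\psi_1\,dm$. Given
$\psi_1,\dots,\psi_{i-1}$, dominated convergence provides an integer $N_i\ge i$
with
\begin{equation} \label{ni}
  \int_0^\infty\min\Big\{N_i,\,1+\frac x{D_1(x)}\Big\}\sum_{j<i}\eps_j\psi_j(x)\,dx
  \le\frac{\eps_iN_i}i .
\end{equation}
Then choose $\psi_i$ as in (\ref{psi}) with $\delta=\delta_i:=1/(iN_i)$. Finally,
define
\[
  \gamma:=\sum_i\eps_i\psi_i,\qquad D(x):=\int_x^\infty\gamma\,dm,\qquad
  \phi_0(x):=x+D(x),\qquad\phi_1(x):=D(x).
\]
The function $\gamma$ is $C^1$, with $0<\gamma\le1/2$ and $|\gamma'|\le\gamma/2$, and
$D_1\le D<1$. At infinity $\gamma\to0$, and also $\gamma'/\gamma\to0$, by
(\ref{psi}) and $\delta_i\to0$.

The images of $\phi_0$ and $\phi_1$ are $[D(0),\infty)$ and $J:=(0,D(0)]$. Let $T$
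be the map with these inverse branches. Its transfer operator is $P=P_0+P_1$,
where now
\[
  P_0g:=(1-\gamma)\,g\circ\phi_0,\qquad P_1g:=\gamma\;g\circ D .
\]
Since $P1=1$, $T$ preserves $m$. All the conditions defining $\mathscr T$ are now
clear, except exactness.

Both inverse branches satisfy $|\phi_j''/\phi_j'|+|\phi_j'|\le1$. This has two
consequences. First, $|\varphi''|\le|\varphi'|$ for every composition $\varphi$ of
them. Second, $P$ preserves the cone of positive functions with $1$-Lipschitz
logarithm, a cone of the type used in \cite{cl}.

Almost every orbit visits $J$. The first-return map to $J$ has inverse branches
$\phi_1\circ\phi_0^k$, so it is full-branched, uniformly expanding and of bounded
distortion. Hence $T$ is conservative and ergodic. If $m(E)>0$, Lebesgue's density
theorem and bounded distortion make $m(J\setminus T^nE)$ arbitrarily small, for
suitable $n$. Since $\phi_1(J)\subset J$, $m(J\setminus T^{n+1}E)$ is then small as
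well. So $m(T^nE\cap T^{n+1}E)>0$ for some $n$. An ergodic non-singular map with
this property, for all such $E$, is exact \cite{mn}. Thus $T\in\mathscr T$.

\paragraph{Failure of mixing:} For $i\ge2$ set
\[
  r:=1-\frac1{N_i},\qquad G_i:=\sum_{n\ge0}r^nP^n\gamma,\qquad
  S_i:=\sum_{k\ge0}r^kP_0^k .
\]
From $(I-rP_0)G_i=\gamma+rP_1G_i$ we see that $G_i$ is a positive multiple of
\[
  R_i:=\frac1{\eps_iN_i}\,S_i(\gamma H_i),\qquad\text{where }
  H_i:=\frac{1+r\,G_i\circ D}{1+r\,G_i(0)} .
\]
As $\log G_i$ is $1$-Lipschitz, $|H_i-1|\le e^D-1\le2D$ and $H_i\le3$. We claim that
$\|R_i-\psi_i\|_1\to0$.

We have $\|P_0^kv\|_1=\int_{\phi_0^k(0)}^\infty|v|\,dm$. If $x\ge\phi_0^k(0)$, then
$x\ge kD(x)\ge kD_1(x)$, because $D$ is decreasing. Therefore
\[
  \|S_iv\|_1\le\int_0^\infty\min\Big\{N_i,\,1+\frac x{D_1(x)}\Big\}\,|v(x)|\,dx .
\]
Expand $\gamma=\sum_j\eps_j\psi_j$ in the definition of $R_i$. The terms $j<i$
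contribute at most $3/i$ in $L^1$, by (\ref{ni}). So do the terms $j>i$, by the
choice of the $\eps_j$. Replacing $H_i$ with $1$ in the term $j=i$ costs at most
$2m(D\psi_i)$. This tends to $0$, since $\psi_i\le\delta_i$ and $D$ vanishes at
infinity. What remains is $N_i^{-1}S_i\psi_i$. By (\ref{psi}),
\[
  \|P_0\psi_i-\psi_i\|_1\le\|\psi_i\circ\phi_0-\psi_i\|_1
  +\|\gamma\,\psi_i\circ\phi_0\|_1\le(e^{\delta_i}-1)+\delta_i\le3\delta_i .
\]
Hence $\|N_i^{-1}S_i\psi_i-\psi_i\|_1\le3\delta_i(1-r)\sum_kkr^k\le3/i$, and the
claim follows.

Consequently, as $i\to\infty$,
\[
  \frac{1-r}{m(\gamma)}\sum_{n\ge0}r^n\,m((F\circ T^n)\gamma)
  =\frac{m(FR_i)}{m(R_i)}=m(F\psi_i)+o(1).
\]
Here $r\to1$ and $|m(F\psi_i)|\ge\eta$. So $m((F\circ T^n)\gamma)$ does not tend to
$0$, and $F$ does not mix to $0$ for $T$.
\qed

\end{document}
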